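\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{example}[theorem]{\textbf{Example}}
\numberwithin{equation}{section}

\title{Confining replicator-mutator equations without symmetry:\\ ground states and optimal rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
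\tableofcontents

\begin{abstract}
We study the exponential rate at which solutions of the replicator-mutator equation, with a convolution kernel and a confining potential, approach equilibrium. The kernel need not be even. We give an explicit lower bound on this rate, which is positive whenever the rate is. For single-peaked potentials and bounded kernels with a second moment condition, we determine the rate up to constants, uniformly in the frequency and the size of the mutations. For arbitrary potentials the lower bound persists up to a tunnelling factor, whose optimal exponent we identify for small mutations with compact support. We also answer in the negative a question of Alfaro, Gabriel and Kavian on ground states for non-even kernels, and give a valid non-symmetric form of their criterion.

\medskip
\noindent\underline{Key Words:} mutation-selection balance, nonlocal operators, spectral gap, tunnelling.

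\noindent\underline{AMS Subject Classifications:} 45K05, 45C05, 35B40, 92D15.
\end{abstract}

\section{Introduction}

This paper is concerned with the replicator-mutator equation
\begin{equation}\label{eq:RM}
\partial_tu=K*u-\sigma^2u-\Big(W(x)-\int_{\R^N}Wu\Big)u,\qquad K(x):=\sigma^2\ell^{-N}J(x/\ell).
\end{equation}
Here $u(t,\cdot)$ is the distribution of a trait $x\in\R^N$ in a population, and $-W$ is the fitness, with $\min W=0$ and $W\to+\infty$ at infinity. Mutations occur at rate $\sigma^2$, have typical size $\ell$, and their shape is the probability density $J$. The dynamics is governed by the operator
\[Lu:=-K*u+Wu,\]
whose essential spectrum is $[0,+\infty)$. When $L$ has a principal eigenvalue $-\kappa<0$, the solutions converge to the ground state, and the best exponential rate is the spectral gap $g$ of $L$.

Our aim is to find the size of $g$. We bound it from below, explicitly, whenever it is positive (Theorem~\ref{thm:explicit}). Next, for a single-peaked potential, we prove that
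\begin{equation}\label{eq:head}
c\min(\kappa,\Lambda)\le g\le C\min(\kappa,\Lambda)\qquad\text{for all }\sigma>0,\ \ell>0,
\end{equation}
with constants independent of $\sigma$ and $\ell$ (Theorem~\ref{thm:peak}). If $J$ is centred, $\Lambda=\sigma^2-\kappa$ is the mutation load, that is the mean of $W$ at equilibrium. For an arbitrary potential, the lower bound in \eqref{eq:head} holds up to an unavoidable tunnelling factor (Theorems~\ref{thm:universal} and~\ref{thm:tunnel}).

\medskip

The model goes back to M.~Kimura \cite{Kim}. Existence and stability of the ground state were proved by R.~B\"urger \cite{Bur} under a condition which prevents concentration on the optimal trait; see also R.~B\"urger \& I.M.~Bomze \cite{BB} and F.~Li, J.~Coville \& X.~Wang \cite{LCW}. The closest work is that of M.~Alfaro, P.~Gabriel \& O.~Kavian \cite{AGK}. For even $J$, they prove exponential convergence under a weaker condition, and ask whether this condition yields a ground state when $J$ is not even. Theorem~\ref{thm:exist} settles this question. They also bound $g$ from below when $J$ is even and $W$ has a single zero, by a difference of two terms which need not be positive.

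Since then, C.~Fonte Sanchez, P.~Gabriel \& S.~Mischler \cite[Section 12]{FGM} have obtained constructive rates for kernels which may be non-even or singular, when $W$ has a single zero and a compatibility condition links $J$ and $W$. For house of cards mutations, where $K*u$ is replaced by a rank one operator, B.~Cloez \& P.~Gabriel \cite{CG} proved convergence at the optimal rate $\kappa$. For convolution kernels we know of no earlier two-sided estimate such as \eqref{eq:head}, even in the symmetric case.

Some of our statements have classical analogues for self-adjoint Schr\"odinger operators: the universal gap bounds of W.~Kirsch \& B.~Simon \cite{KS}, the tunnelling asymptotics of \cite{HS,Sim}, and the threshold laws of \cite{KlS}. Agmon estimates in a Finsler metric for reversible jump processes are due to M.~Klein, C.~L\'eonard \& E.~Rosenberger \cite{KLR}. Here no variational principle is available for $g$. Our main tool, Lemma~\ref{lem:key}, is a quantitative form of H.~Wielandt's argument \cite{Wie} on the phase of a peripheral eigenvector.

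\section{Main results}

We write $[W<b]$ for $\{x:W(x)<b\}$, $\check K(x):=K(-x)$ and $\langle u,v\rangle:=\int uv$. Balls are open. The following two assumptions, taken from \cite{AGK}, hold throughout.

\begin{assumption}[On the kernel]\label{ass:J}
$J\in L^1(\R^N)\cap L^2(\R^N)$ is a probability density, and $J>0$ a.e.\ on some ball $B(0,r_0)$.
\end{assumption}

\begin{assumption}[On the potential]\label{ass:W}
$W$ is continuous, $\min W=0$, and $W(x)\to+\infty$ as $|x|\to\infty$.
\end{assumption}

Let $E$ be $L^p(\R^N)$, $1\le p<\infty$, or $C_0(\R^N)$, and give $L$ the domain $\{u\in E:Wu\in E\}$. The spectrum $\Sigma$ of $L$ does not depend on $E$ and contains $[0,+\infty)$. We set
\[\kappa:=-\inf\Re\Sigma,\qquad g:=\kappa+\inf\Re\big(\Sigma\setminus\{-\kappa\}\big),\qquad U_t:=e^{-t(L+\kappa)},\]
so that $0\le g\le\kappa\le\sigma^2$. If $\kappa=0$ there is no spectral gap. If $\kappa>0$, there are positive functions $\varphi,\varphi^*\in L^1\cap C_0$ such that
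\[K*\varphi=(W+\kappa)\varphi,\qquad\check K*\varphi^*=(W+\kappa)\varphi^*,\qquad\langle\varphi,1\rangle=\langle\varphi,\varphi^*\rangle=1,\]
and $g$ is the supremum of the numbers $a$ such that
\begin{equation}\label{eq:lin}
\|U_tu_0-\langle u_0,\varphi^*\rangle\varphi\|_E=O(e^{-at})\quad\text{for all }u_0\in E.
\end{equation}
It is also the supremum of the $a$ such that $\|u(t)-\varphi\|_{L^1}=O(e^{-at})$ for every solution of \eqref{eq:RM} starting from a probability density. These facts are essentially known, and are recalled in Section~\ref{sec:spec}. Thus $g$ is the optimal rate in \cite[Theorems 2.2 and 2.3]{AGK}.

We begin with the existence of the ground state.

\begin{theorem}[Principal eigenpair without symmetry]\label{thm:exist}\leavevmode
\begin{enumerate}[label=\roman*)]
\item We have $\kappa>0$ as soon as, for some bounded Borel set $B$ with $\inf_BW>0$,
\begin{equation}\label{eq:link}
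\iint_{B\times B}\frac{\sqrt{K(x-y)K(y-x)}}{W(x)W(y)}\,dx\,dy>\int_B\frac{dx}{W(x)}.
\end{equation}
\item Let $W(x)=|x|^{1/2}$ and $N\ge1$. For every $C>0$ there are a bounded, compactly supported kernel and a set $B$ as above such that
\[\iint_{B\times B}\frac{K(x-y)}{W(x)W(y)}\,dx\,dy>C\int_B\frac{dx}{W(x)},\]
while $L$ has no nonnegative eigenfunction in any of the spaces $E$.
\end{enumerate}
\end{theorem}

For even $J$, \eqref{eq:link} is Assumption 2.4 of \cite{AGK}. Part ii) shows that this assumption, as stated there, is not sufficient for non-even kernels. None of the next results requires a condition linking $J$, $\sigma$ and $W$.

\begin{theorem}[Explicit rates]\label{thm:explicit}
Suppose that $\kappa>0$.
\begin{enumerate}[label=\roman*)]
\item Let $\Omega:=[W<4\sigma^2]$, $k:=\min(\|K\|_{L^\infty},\|K\|_{L^2}^2/\kappa)$, and
\[\Gamma_1(x,y):=K(y-x),\qquad\Gamma_{j+1}(x,y):=\int\frac{\Gamma_j(x,x')K(y-x')}{W(x')+\sigma^2}\,dx'.\]
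The number $\alpha:=\min(1,k^{-1}\inf_{\Omega\times\Omega}\Gamma_n)$ is positive if $n\ge2$ and $n\ell r_0>\operatorname{diam}\Omega$. Whenever it is positive,
\[\frac{\alpha^2}{51200\,n^4\log(80n/\alpha)}\,\kappa\le g\le\kappa.\]
\item Let $K$ be bounded, $b>0$ and $\Omega:=[W<b]$. Let $\underline K$ and $\overline K$ be the essential infimum and supremum of $K$ on $\Omega-\Omega$. If $\underline K>0$, then
\[(1-6\tau)\kappa\le g\le\kappa,\qquad\tau:=\big(\overline K-\underline K+\|K\|_{L^\infty}\sigma^2/b\big)/\underline K.\]
\end{enumerate}
\end{theorem}

To get the right order in all regimes we need more information on $J$.

\begin{assumption}[Second moment]\label{ass:mom}
We have $\essinf_{B(0,r_0)}J>0$, and there is $\theta\in\R^N$ such that $e^{\theta\cdot z}J(z)$ is bounded, has a finite second moment and a vanishing first moment.
\end{assumption}

For a bounded $J$ which is bounded below near the origin, this holds with $\theta=0$ if $J$ is centred with finite variance. It also holds if $J$ has compact support or Gaussian tails, whatever its mean: take for $\theta$ the minimiser of $\cH(p):=\int e^{p\cdot z}J(z)\,dz$. We set
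\[\rho:=\cH(\theta),\qquad\Lambda:=\rho\sigma^2-\kappa.\]
We shall see that $\Lambda>0$.

\begin{theorem}[Universal lower bound]\label{thm:universal}
Let Assumption~\ref{ass:mom} hold. There are $c,C>0$, depending only on $J$, with the following property. For all $\sigma$, $\ell$ and $W$, if $B$ is a ball of radius $R$ containing $[W<2\Lambda]$ and $M:=\sup_BW$, then
\[g\ge c\,e^{-C\cA}\min(\kappa,\Lambda),\qquad\cA:=\frac R\ell\log\Big(1+\frac{\sqrt M}\sigma\Big).\]
\end{theorem}

\begin{assumption}[Single peak]\label{ass:peak}
There is $C_W\ge1$ such that, for every $b>0$, the set $[W<b]$ lies in a ball of some radius $R_b$ on which $W\le C_Wb$, and $[W<b/4]$ contains a ball of radius $R_b/C_W$.
\end{assumption}

This holds with $C_W=4$ for all convex potentials in dimension one and all radial convex potentials. It also holds if $W$ is comparable to $|x|^{m_0}$ for $|x|\le1$ and to $|x|^{m_1}$ for $|x|\ge1$, with $m_0,m_1>0$. In particular cusps and secondary local minima are allowed.

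\begin{theorem}[Exact order of the rate]\label{thm:peak}
Let Assumptions~\ref{ass:mom} and~\ref{ass:peak} hold. Then, for all $\sigma>0$ and $\ell>0$,
\[g\asymp\min(\kappa,\Lambda)\qquad\text{and}\qquad\Lambda\asymp\inf_{x\in\R^N,\,s>0}\Big\{\sup_{B(x,s)}W+\frac{\sigma^2\ell^2}{(\ell+s)^2}\Big\},\]
where $\asymp$ denotes two-sided bounds with constants depending only on $J$ and $C_W$.
\end{theorem}

Finally we identify the tunnelling exponent. For compactly supported $J$, put
\[F_b(v):=\max\{p\cdot v:\sigma^2(\cH(p)-\rho)\le b\},\qquad d(x,y):=\inf_\gamma\int F_{W(\gamma(s))}(\dot\gamma(s))\,ds,\]
the infimum being over polygonal paths from $x$ to $y$, and
\[\cD:=\max_{x,y\in[W=0]}\frac{d(x,y)+d(y,x)}2.\]

\begin{theorem}[Small mutations]\label{thm:tunnel}
Let $J$ have compact support and satisfy Assumption~\ref{ass:mom}. For fixed $\sigma$ and $W$,
\[\liminf_{\ell\to0}\ell\log g\ge-\cD.\]
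If $J$ and $W$ are even and $[W=0]=\{-x_0,x_0\}$ with $x_0\ne0$, then $\ell\log g\to-\cD<0$.
\end{theorem}

\medskip

We add some comments on these results.

\begin{enumerate}
\item Theorem~\ref{thm:peak} covers the diffusive regime, the house of cards regime and the onset of concentration at once. The following consequences are proved in Appendix~\ref{app:power}.

\begin{example}\label{ex:power}
Let Assumption~\ref{ass:mom} hold, $\ell=1$ and $W=|x|^m$. Then $g\asymp\sigma^{2m/(m+2)}$ as $\sigma\to\infty$. There is $\sigma_c\ge0$, positive if and only if $m<N$, such that $g>0$ exactly for $\sigma>\sigma_c$. As $\delta:=\sigma-\sigma_c\downarrow0$,
\[\begin{array}{c|c|c|c|c}
m<N/2&m=N/2&N/2<m<N&m=N&m>N\\\hline
g\asymp\delta&g\asymp\delta/|\log\delta|&g\asymp\delta^{m/(N-m)}&|\log g|\asymp\sigma^{-2}&g\asymp\sigma^{2m/(m-N)}
\end{array}\]
\end{example}

\item If $W$ has a single zero, and $J$ is bounded and continuous at $0$ with $J(0)>0$, then Theorem~\ref{thm:explicit} ii) with $b=\sigma$ gives $g=(1-o(1))\kappa$ as $\sigma\to0$. For $N=\ell=1$, $J=\frac14\1_{[-2,2]}$ and $W=|x|^m$ with $m>1$, which is Example 2.6 of \cite{AGK}, we get
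\begin{equation}\label{eq:exact}
g\sim\Big(\frac{\pi\sigma^2}{2m\sin(\pi/m)}\Big)^{m/(m-1)}\qquad\text{as }\sigma\to0.
\end{equation}
This corrects the lower bound of order $\sigma^2$ stated in the arXiv version of \cite{AGK}. In the constant $b_\ep$ of that paper, the normalising factor $(\int W^{-1})^2$ should be $\int W^{-2}$. Its qualitative results are not affected.

\item By Theorem~\ref{thm:tunnel}, the exponential factor in Theorem~\ref{thm:universal} cannot be removed, and \eqref{eq:head} fails for double wells. It also fails without a condition on the tails of $J$, see Appendix~\ref{app:tail}. We estimate rates only: the prefactor in \eqref{eq:lin} is not quantified here.
\end{enumerate}

Section~\ref{sec:L} contains the main lemma and the proofs of Theorems~\ref{thm:exist} and~\ref{thm:explicit}. Theorems~\ref{thm:universal} and~\ref{thm:peak} are proved in Section~\ref{sec:unif}, and Theorem~\ref{thm:tunnel} in Section~\ref{sec:tunnel}.

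\section{The operator $L$}\label{sec:L}

\subsection{Spectrum and long time dynamics}\label{sec:spec}

For $\mu\in\C\setminus(-\infty,0]$ write $L+\mu=(I-C_\mu)(W+\mu)$, with $C_\mu f:=K*(f/(W+\mu))$. Approximating $K$ and $1/(W+\mu)$ by test functions, we see that $C_\mu$ is compact on each $E$, and also on $L^1(e^{\theta\cdot x/\ell}dx)$ under Assumption~\ref{ass:mom}. By the analytic Fredholm theorem, the spectrum outside $[0,+\infty)$ consists of isolated eigenvalues. Each value $W(x_0)$ is an approximate eigenvalue: use $\chi(x)e^{i\xi\cdot x}$, with $\chi$ supported near $x_0$ and $|\xi|\to\infty$.

If $E_1,E_2$ are two of these spaces, $I-C_\mu$ has index zero on $E_1$ and on its dense subspace $E_1\cap E_2$. In passing to the subspace, the kernel can only decrease and the kernel of the adjoint can only increase, so neither changes. Hence $\Sigma$ is independent of the space, and the eigenfunctions for eigenvalues outside $[0,+\infty)$ lie in $L^1\cap C_0$. Conjugating by $e^{\theta\cdot x/\ell}$, we also find that
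\begin{equation}\label{eq:tilt}
\Sigma\text{ is unchanged when $(J,\sigma^2)$ is replaced by }(e^{\theta\cdot z}J/\rho,\ \rho\sigma^2).
\end{equation}

The semigroup $U_t$ is positive and analytic, so its growth bound is its spectral bound, namely $0$. Let $\kappa>0$. The proof of \cite[Theorem 6.1]{AGK} uses the link between $J$ and $W$ only to obtain this inequality. It shows that $-\kappa$ is an algebraically simple eigenvalue, that $\varphi,\varphi^*>0$ exist, and that $g>0$. By analyticity, the growth bound of $U_t$ on $\{u:\langle u,\varphi^*\rangle=0\}$ is $-g$, which gives the statement about \eqref{eq:lin}. The solution of \eqref{eq:RM} is $U_tu_0/m(t)$ with $m(t):=\int U_tu_0\to\langle u_0,\varphi^*\rangle>0$, see \cite[Section 5]{AGK}. Pairing with $1$ and with $\varphi^*$ shows that $\|U_tu_0-m(t)\varphi\|_{L^1}$ is comparable to the norm in \eqref{eq:lin} for $E=L^1$. So the linear and nonlinear rates coincide. Finally, after the reduction \eqref{eq:tilt}, integrating the equation of $\varphi$ gives $\Lambda=\int W\varphi>0$.

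To bound $g$ from below we may therefore assume that $\kappa>0$, and we have to bound $\Re z$ from below whenever
\begin{equation}\label{eq:eig}
K*u=(w-z)u,\quad w:=W+\kappa,\quad 0\le\Re z<\kappa,\quad u\in L^1\cap C_0\setminus\{0\},\quad\langle u,\varphi^*\rangle=0.
\end{equation}

\subsection{Existence of a ground state}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
i) We use geometric symmetrisation, a classical device for matrices \cite{Sch}. For $\mu>\kappa$, the image $f$ of a positive function of $C_0$ under $(L+\mu)^{-1}$ is positive and satisfies $K*f\le(W+\mu)f$. Let $v:=\1_B/W$. Multiplying by $v^2/f$, symmetrising in $(x,y)$ and using the arithmetic-geometric mean inequality, we get
\[\int(W+\mu)v^2\ge\iint K(x-y)\frac{f(y)}{f(x)}v(x)^2\ge\iint\sqrt{K(x-y)K(y-x)}\,v(x)v(y).\]
Letting $\mu\downarrow\kappa$, we see that $\kappa\int_BW^{-2}$ is at least the difference of the two sides of \eqref{eq:link}.

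ii) Choose $k>0$ with $k\int_{B(x,1)}W^{-1}\le\frac12$ for all $x$, and let $K(z):=ke^{sz_1}\1_{|z|<1}$ with $s>0$. For $B:=\{\frac14<|x|<\frac12\}$, the double integral equals $k\iint_{B\times B}\cosh(s(x_1-y_1))/(W(x)W(y))$, which tends to infinity with $s$.

Fix $s$, and suppose that $L\phi=\lambda\phi$ with $0\le\phi\in E\setminus\{0\}$. The function $\psi:=K*\phi=(W-\lambda)\phi$ is bounded and continuous. If $\psi(x)=0$, then $\phi$ and hence $\psi$ vanish on $B(x,1)$. By connectedness $\psi>0$ everywhere, so $\lambda\le0$ and $\phi\le\psi/W$. Let $\chi(x):=\max(-A,\min(A,x_1))$ and $\tilde\psi:=e^{-s\chi}\psi$. Then
\[\tilde\psi(x)\le\|\tilde\psi\|_{L^\infty}\;k\int_{B(x,1)}e^{s(x_1-\chi(x)-y_1+\chi(y))}\frac{dy}{W(y)}.\]
The exponential equals $1$ if $|x_1|\le A-1$. Otherwise it is at most $e^s$, while $W(y)\ge\sqrt{A-2}$. For large $A$ we obtain $\|\tilde\psi\|_{L^\infty}\le\frac12\|\tilde\psi\|_{L^\infty}$, a contradiction.
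\end{proof}

\subsection{A quantified spectral gap for positive kernels}

A nonnegative kernel $Q(x,dy)$ on $\R^N$ acts on functions by $QF(x):=\int Q(x,dy)F(y)$, and on densities by $uQ(dy):=\int u(x)Q(x,dy)\,dx$.

\begin{lemma}\label{lem:key}
Let $Q\Psi=\Psi$ with $\Psi>0$ and $\sup\Psi=1$, and let $w\ge w_0>0$ be a Borel function. Let $\Omega$ be a Borel set with $\sup_\Omega w\le\inf_{\Omega^c}w$, and $\nu$ a finite measure on $\Omega$ with a positive density. Assume that, for some $\beta\in(0,1)$, $n\ge1$ and $\alpha_0,\alpha\in(0,1]$,
\begin{gather}
QF\le(1-\beta)\sup F+\int F\,d\nu\quad\text{for all bounded }F\ge0,\tag{H1}\\
\sum_{j=1}^nQ^j(x,dy)\ge q(x,y)\,\nu(dy)\quad\text{for }x\in\Omega,\tag{H2}
\end{gather}
where $q(x,y)\ge\alpha_0$ and $q(x,y)q(y,x)\ge\alpha^2$ on $\Omega\times\Omega$. If $z\in\C$ and $u\in L^1\setminus\{0\}$ satisfy $uQ=(1-z/w)u$ and $\int u\Psi/w=0$, then
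\begin{equation}\label{eq:key}
\frac{\Re z}{w_0}\ge\min\Big\{\frac1{20T^3},\ \frac{\alpha\beta^2}{2560\,n^4\,T\,\nu(\Omega)}\Big\},\qquad T:=\Big\lceil\frac2\beta\log\frac{20n}{\alpha_0\beta^2}\Big\rceil.
\end{equation}
\end{lemma}

Note that the one-way bound $\alpha_0$ enters only through its logarithm. This is what gives the sharp exponent in Theorem~\ref{thm:tunnel}.

\begin{proof}
We may take $w_0=1$. Suppose that $a:=\Re z$ violates \eqref{eq:key}; in particular $a<1/T\le\beta/2$. Write $u=\omega|u|$ with $|\omega|=1$, and set $\hat\mu:=|u|\Psi\,dx$ and $\mu:=\hat\mu/w\le\hat\mu$. Normalise $u$ so that $\mu$ is a probability measure. By assumption $\int\omega\,d\mu=0$. Let $(X_j)$ be the Markov chain with transition kernel $P(x,dy):=Q(x,dy)\Psi(y)/\Psi(x)$, and let $\hat\EE$ denote integration over its paths with initial measure $\hat\mu$.

\smallskip
\emph{Step 1: the phase varies slowly along the chain.} The equation of $u$ reads $(\omega\hat\mu)P=\omega(\hat\mu-z\mu)$. Integrating it against $\bar\omega$ gives
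\[\hat\EE|\omega(X_1)-\omega(X_0)|^2=2a.\]
Taking moduli instead shows that the measure $\hat\mu P-\hat\mu+a\mu$, of mass $a$, is nonnegative. By induction,
\begin{equation}\label{eq:defect}
\hat\mu P^j\le\hat\mu+\text{a nonnegative measure of mass }ja.
\end{equation}
Hence $\hat\EE|\omega(X_{j+1})-\omega(X_j)|^2\le(2+4j)a$ and, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:slow}
\hat\EE\max_{j\le k}|\omega(X_j)-\omega(X_0)|^2\le2k^3a\qquad(k\ge1).
\end{equation}

\emph{Step 2: a priori bounds.} Applying (H1) to $\Psi$ gives $\int\Psi\,d\nu\ge\beta$, and (H2) gives $n\Psi\ge\alpha_0\int\Psi\,d\nu$ on $\Omega$. Therefore, regardless of $u$,
\begin{equation}\label{eq:harnack}
\Psi\ge\alpha_0\beta/n\quad\text{on }\Omega,\qquad\nu(\Omega)\le n/\alpha_0.
\end{equation}
Since $(1-a)|u|\le|u|Q$ and $a\le\beta/2$, (H1) with $F=\1_{\Omega^c}$ yields
\begin{equation}\label{eq:mass}
\int_\Omega|u|\ge\frac\beta2\int|u|.
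\end{equation}
As $w$ is smaller on $\Omega$ than outside, it follows that
\begin{equation}\label{eq:start}
\int\frac{|u|}w\le\frac2\beta\int_\Omega\frac{|u|}w=\frac2\beta\int_\Omega\frac{d\mu}\Psi\le\frac{2n}{\alpha_0\beta^2}.
\end{equation}

\emph{Step 3: the phase is almost constant on the charged part of $\Omega$.} Let $p:=d\hat\mu/d\nu$ on $\Omega$. By \eqref{eq:slow}, (H2) and symmetrisation,
\[2n^4a\ge\iint p(x)q(x,y)\frac{\Psi(y)}{\Psi(x)}|\omega(x)-\omega(y)|^2d\nu\,d\nu\ge\alpha\iint\sqrt{p(x)p(y)}\,|\omega(x)-\omega(y)|^2d\nu\,d\nu.\]
Let $\ep:=1/(20T\nu(\Omega))$ and $D:=\Omega\cap[p\ge\ep]$. Then $\iint_{D\times D}|\omega(x)-\omega(y)|^2d\nu\,d\nu<\beta^2/64$. So there is $\omega_0$ of modulus one such that
\[S:=D\cap\big[|\omega-\omega_0|>\tfrac14\big]\quad\text{satisfies}\quad\nu(S)\le\beta/2.\]
Indeed, otherwise $\nu(D)>\beta/2$ and each inner integral would exceed $\beta/32$.

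\smallskip
\emph{Step 4: conclusion.} Start the chain from $\mu$. By (H1), $Q\1_{S\cup\Omega^c}\le1-\beta/2$. With \eqref{eq:start} and the definition of $T$, this gives
\[\PP_\mu(X_1,\dots,X_T\in S\cup\Omega^c)\le\Big(1-\frac\beta2\Big)^T\int\frac{|u|}w\le\frac1{10}.\]
By \eqref{eq:defect}, the probability that one of $X_1,\dots,X_T$ lies in $\Omega\setminus D$ is at most $T(\ep\nu(\Omega)+Ta)\le\frac1{10}$. Outside these two events the chain visits $D\setminus S$, where $|\omega-\omega_0|\le\frac14$. Using \eqref{eq:slow} we obtain
\[1=\Big|\int(\omega-\omega_0)\,d\mu\Big|\le\frac25+\frac14+\sqrt{2T^3a}\le\frac{13}{20}+\frac1{\sqrt{10}}<1,\]
which is absurd.
\end{proof}

The lemma applies to any solution of \eqref{eq:eig}, with $w_0=\kappa$ and
\begin{equation}\label{eq:jump}
Q(x,dy):=\frac{K(y-x)}{w(y)}\,dy,\qquad\Psi:=\frac{w\varphi^*}{\sup w\varphi^*}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
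i) On $\Omega\times\Omega$, $\Gamma_n(x,y)$ dominates a positive multiple of $(K\1_{B(0,\ell r_0)})^{*n}(y-x)$. For $n\ge2$ this convolution power is continuous, and positive on $B(0,n\ell r_0)$. This proves the claim on $\alpha$.

We use \eqref{eq:jump} and $\nu:=k\1_\Omega\,dy/w$. Since $(K-k)_+\le K^2/(4k)$, we have $\|(K-k)_+\|_{L^1}\le\kappa/4$. Moreover $w\ge4\sigma^2$ outside $\Omega$, so (H1) holds with $\beta=\frac12$. As $w\le W+\sigma^2$, we have $Q^n(x,\cdot)\ge\alpha\nu$ for $x\in\Omega$. This gives (H2) with $q\equiv\alpha$ and, when applied to $\Psi$, the bound $\nu(\Omega)\le1/\alpha$. Finally $T\le5\log(80n/\alpha)\le22n/\alpha$, so both terms in \eqref{eq:key} are at least $\alpha^2/(10240\,n^4T)$.

ii) We may assume that $\tau<\frac16$. Note that $s:=\sigma^2/b\le\tau$. Take a solution of \eqref{eq:eig} with $\|u\|_{L^1}=1$, and write $\mu:=\kappa-z$ and $\Re\mu=\vartheta\kappa$ with $0<\vartheta\le1$. From $W|u|\le K*|u|$ we get $\int_{\Omega^c}|u|\le s$, and likewise $\int_{\Omega^c}\varphi^*\le\frac65s\int_\Omega\varphi^*$. With $I:=\int_\Omega u$, it follows that
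\begin{equation}\label{eq:flat}
|(W+\mu)u-\underline KI|\le\tau\underline K\quad\text{on }\Omega.
\end{equation}
On $\Omega$ we have $w\varphi^*\ge\underline K\int_\Omega\varphi^*$, whence
\begin{equation}\label{eq:int}
\underline K\int_\Omega\frac1w\le1.
\end{equation}
Since $|W+\mu|\ge\vartheta w$, we deduce that $\frac56\le\int_\Omega|u|\le(|I|+\tau)/\vartheta$.

Let $Y:=\int_\Omega\varphi^*/|W+\mu|$. The values of $1/(W+\mu)$ lie in one quadrant, so $|\int_\Omega\varphi^*/(W+\mu)|\ge Y/\sqrt2$. Outside $\Omega$ we have $|u|\le\|K\|_{L^\infty}/|b+\mu|$, so $\int_{\Omega^c}|u|\varphi^*\le\frac65\tau\underline KY$. Inserting \eqref{eq:flat} into $\langle u,\varphi^*\rangle=0$ now gives $|I|\le\frac{11}5\sqrt2\,\tau$. Hence $\vartheta\le6\tau$.
\end{proof}

\section{Uniform estimates of the rate of convergence}\label{sec:unif}

In this section Assumption~\ref{ass:mom} holds. By \eqref{eq:tilt}, and after replacing $W$ by $W(\ell\,\cdot)/(\rho\sigma^2)$, we may assume that
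\[\theta=0,\qquad\sigma=\ell=1,\qquad K=J,\qquad\kappa=1-\Lambda.\]
This changes $\cA$ by a bounded factor and does not change $C_W$. The constants $c,C$ depend only on $J$, and in Section~\ref{sec:peak} also on $C_W$. The multiplier $\hat J$ of the convolution satisfies $1-\Re\hat J(\xi)\ge c\min(1,|\xi|^2)$.

\subsection{The mutation walk and the load}

Let $(X_t)$ be the walk which jumps at rate $1$ with law $J$, and let $N_t$ be its number of jumps. The Feynman-Kac formula reads $U_tu=uQ_t$, where
\[Q_tF(x):=e^{\Lambda t}\,\EE_x\big[e^{-\int_0^tW(X_s)ds}F(X_t)\big].\]
If $\kappa>0$ we have $Q_t\varphi^*=\varphi^*$.

\begin{lemma}\label{lem:walk}
There are $A\ge1$ and $t_0$ such that, for $t\ge t_0$, $r:=\sqrt t$ and $X^*_t:=\sup_{s\le t}|X_s-X_0|$:
\begin{enumerate}[label=\alph*)]
\item $\PP_x(X_t^*\ge Ar)\le\frac18$ and $\PP_x(N_t<t/2)\le\frac1{10}$;
\item the density of $\PP_x(X_t\in dy,\,N_t\ge t/2)$ is at most $Cr^{-N}$ everywhere, and at least $cr^{-N}$ on $B(x,4Ar)$;
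\item $\PP_x(X_t\in dy,\,X_t^*<Ar)\ge cr^{-N}dy$ on $B(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $J$ is bounded and centred with finite variance, $j^{N/2}J^{*j}(\sqrt j\,\cdot)$ converges uniformly to a Gaussian density \cite[Theorem 19.1]{BR}. Thus $J^{*j}\le Cj^{-N/2}$. Also $J^{*j}(y-x)\ge c_1r^{-N}$ if $|y-x|<r$, $t/2\le j\le2t$ and $t$ is large. In the integral defining $J^{*j}(y-x)$, the paths which leave $B(x,Ar)$ during their first $\lfloor j/2\rfloor$ steps contribute at most $CA^{-2}r^{-N}$. This follows from Kolmogorov's inequality for these steps and the upper bound for the remaining ones. Reading paths backwards from $y$, those which leave later contribute at most $C(A-1)^{-2}r^{-N}$. Fix $A$ large. Since $\PP(t/2\le N_t\le2t)\to1$, we get c). Item a) follows from the inequalities of Doob and Chebyshev, and b) from the local limit theorem.
\end{proof}

\begin{lemma}\label{lem:load}
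If $[W<2\Lambda]$ lies in a ball $B$ of radius $R$, and $B'$ is any ball, of radius $R'$, then
\[c(1+R)^{-2}\le\Lambda\le\sup_{B'}W+C(1+R')^{-2}.\]
\end{lemma}

\begin{proof}
For the lower bound we may assume that $\kappa>0$. With $\|\varphi\|_{L^2}=1$ and the unitary Fourier transform, $\Lambda=\int(1-\Re\hat J)|\hat\varphi|^2+\int W\varphi^2$. Hence $\int_B\varphi^2\ge\frac12$. Splitting $\varphi$ at a frequency $\xi_0\le1$ gives
\[2^{-1/2}\le\|\varphi\|_{L^2(B)}\le C(R\xi_0)^{N/2}+C\sqrt\Lambda/\xi_0,\]
and we take $\xi_0=c/(1+R)$.

For the upper bound we may assume that $R'$ is large, since $\Lambda\le1$. Let $r:=R'/(A+1)$, $t:=r^2$, and let $B''$ be the ball of radius $r/2$ concentric with $B'$. By Lemma~\ref{lem:walk} c), $Q_t\1_{B''}\ge c\,e^{(\Lambda-\sup_{B'}W)t}\1_{B''}$. As $U_t$ has spectral radius one, the factor on the right is at most one.
\end{proof}

\subsection{The universal lower bound}

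\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take a solution of \eqref{eq:eig} and write $z=a+ib$. By continuity of $W$, we have $M\ge2\Lambda$. When $q\equiv\alpha$, \eqref{eq:harnack} shows that the right-hand side of \eqref{eq:key} is at least $c(\alpha\beta/n)^C$. Let $M_0>0$ be a small constant, which is fixed in the second case below.

\smallskip
\emph{Case $M\ge M_0$.} Here $R\log(2+M)\le C\cA$. We use \eqref{eq:jump}, with $\Omega:=[W<2\Lambda]$ and $\nu:=\|J\|_{L^\infty}\1_\Omega\,dy/w$. Outside $\Omega$ we have $w\ge1+\Lambda$, so (H1) holds with $\beta:=\Lambda/2\ge c(1+R)^{-2}$.

We obtain (H2) by chaining. Let $n:=\lceil4R/r_0\rceil$ and $x,y\in\Omega$. Keep only the paths whose $j$th position, for $0<j<n$, lies in $B\cap B(x+\frac jn(y-x),\frac{r_0}4)$. If $n\ge2$, these sets have measure at least $c$. On them $w\le1+M$, and all the steps are shorter than $r_0$. Hence
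\[Q^n(x,dy)\ge c\Big(\frac c{1+M}\Big)^{n-1}\nu(dy)\ge c\,e^{-C\cA}\nu(dy).\]
Lemma~\ref{lem:key} gives $a\ge c\,e^{-C\cA}\kappa$.

\smallskip
\emph{Case $M<M_0$.} Now powers of $R$ cannot be absorbed in $e^{C\cA}$, and we work with $Q_t$ for $t:=\ep/M$ and $r:=\sqrt t$. We first choose $\ep$ small, and then $M_0$ so small that $t\ge t_0$ and, by Lemma~\ref{lem:load}, $R\ge1$. That lemma then gives $R\ge c/\sqrt M=cr/\sqrt\ep\ge2Ar$. With $k:=R/r$, we have
\[k\le C\cA,\qquad ck^{-2}\le\Lambda t\le\ep/2.\]
Let $\Omega$ be the ball of radius $R-Ar$ concentric with $B$, and let $G$ be the event $\{X_t\in\Omega,\,N_t\ge t/2\}$. By Lemma~\ref{lem:walk} b), for $F\ge0$,
\[Q_tF(x)\le Cr^{-N}\int_\Omega F+e^{\Lambda t}\,\EE_x\big[e^{-\int_0^tW(X_s)ds}\1_{G^c}\big]\sup F.\]
If $\operatorname{dist}(x,B)\le Ar$, then $\Omega\cap B(x,4Ar)$ contains a ball of radius $r$. So $\PP_x(G)\ge c_0$, with $c_0$ independent of $\ep$, and the coefficient of $\sup F$ is at most $e^{\Lambda t}(1-c_0)$. Otherwise, by Lemma~\ref{lem:walk} a), it is at most $\frac18e^{\Lambda t}+\frac78e^{-\Lambda t}$. For small $\ep$ both numbers are at most $1-\Lambda t/2$. Thus (H1) holds with $\beta:=\Lambda t/2$ and $\nu:=Cr^{-N}\1_\Omega\,dy$. Since $Mt\le1$, Lemma~\ref{lem:walk} c) gives
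\begin{equation}\label{eq:local}
Q_t(x,dy)\ge cr^{-N}dy\qquad\text{for }x\in\Omega,\ |y-x|<r.
\end{equation}
Chaining inside $\Omega$ yields (H2) with $n:=\lceil4k\rceil$ and $q\equiv c^n$. We apply Lemma~\ref{lem:key} with the weight $1$, with $\Psi:=\varphi^*/\sup\varphi^*$, and with $1-e^{-zt}$ in place of $z$. This gives
\begin{equation}\label{eq:cos}
c\,e^{-Ck}\le1-e^{-at}\cos bt\le at+1-\cos bt.
\end{equation}

It remains to control $1-\cos bt$. We may assume that $at\le\beta/2$, since otherwise $a\ge\Lambda/4$. Normalise $\|u\|_{L^1}=1$. We have $e^{-at}|u|\le|u|Q_t$. As in \eqref{eq:mass}, this implies $\int_\Omega|u|\ge\beta/2$, so some set $D\subset\Omega$ of diameter less than $r$ satisfies $\int_D|u|\ge c\beta k^{-N}$. By Lemma~\ref{lem:walk} a) and b), it also implies $\|u\|_{L^\infty}\le\frac12\|u\|_{L^\infty}+Cr^{-N}$. Hence \eqref{eq:local} gives $Q_t(x,dy)\ge c|u(y)|\,dy$ on $D\times D$. With $\omega$ the phase of $u$, the relation $uQ_t=e^{-zt}u$ yields
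\[\iint|u(x)|\,\Psi(y)\Big(1-\Re\big(e^{ibt}\omega(x)\bar\omega(y)\big)\Big)Q_t(x,dy)\,dx=(1-e^{-at})\int|u|\Psi\le at.\]
The integrand is nonnegative. Restricting it to $D\times D$ and using \eqref{eq:harnack}, we find
\[at\ge c\,e^{-Ck}\bigg(\Big(\int_D|u|\Big)^2-\cos(bt)\Big|\int_Du\Big|^2\bigg)\ge\frac c2\,e^{-Ck}(1-\cos bt)\Big(\int_D|u|\Big)^2.\]
Together with \eqref{eq:cos}, this gives $at\ge c\,e^{-Ck}$. As $1/t\ge\Lambda$, the proof is complete.
\end{proof}

\subsection{Single-peaked potentials}\label{sec:peak}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
Take the ball of radius $R:=R_{2\Lambda}$ given by Assumption~\ref{ass:peak}, so that $M\le2C_W\Lambda$. Lemma~\ref{lem:load}, applied with a ball $B'\subset[W<\Lambda/2]$ of radius $R/C_W$, shows that
\begin{equation}\label{eq:scale}
\Lambda\asymp(1+R)^{-2}.
\end{equation}
Hence $M+(1+R)^{-2}\le C\Lambda$, which with Lemma~\ref{lem:load} proves the formula for $\Lambda$. Also $\cA\le R\sqrt M\le C$, so Theorem~\ref{thm:universal} gives the lower bound on $g$.

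Since $g\le\kappa$, it remains to show that $g\le C\Lambda$. Suppose that $g_n/\Lambda_n\to\infty$ for some potentials $W_n$ sharing the constant $C_W$. As $g_n\le1$, we have $\ep_n:=\sqrt{\Lambda_n}\to0$. By a dilation, $(L_n+1)/\Lambda_n$ is unitarily equivalent in $L^2$ to $H_n:=D_n+V_n$, where $V_n:=W_n(\cdot/\ep_n)/\Lambda_n$ and $D_n$ is the multiplier $d_n(\xi):=\ep_n^{-2}(1-\hat J(\ep_n\xi))$. Let $G_n:=(1+H_n)^{-1}$. Its spectrum lies in the union of $\{\frac12\}$ and a disc $B(0,o(1))$. We shall show that a subsequence of $G_n$ converges in norm to a compact self-adjoint operator $G$ of infinite rank. Such an operator has an isolated eigenvalue outside $\{0,\frac12\}$, which must be a limit of spectral points of $G_n$. This is the desired contradiction.

\smallskip
\emph{Convergence.} Assumption~\ref{ass:peak} implies $R_{4b}\le C_WR_b$. Together with \eqref{eq:scale}, this shows that after a translation $V_n\le1$ on a fixed ball $B(0,c)$, and $V_n(x)\to\infty$ as $|x|\to\infty$, uniformly in $n$. If $(f_n)$ is bounded in $L^2$ and $u_n$ is $G_nf_n$ or $G_n^*f_n$, then
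\begin{equation}\label{eq:energy}
\int(1+\Re d_n)|\hat u_n|^2+\int V_n|u_n|^2\le\|f_n\|_{L^2}^2,\qquad\Re d_n\ge c\min(|\xi|,\ep_n^{-1})^2.
\end{equation}
So $(u_n)$ is relatively compact in $L^2$, with limits in $H^1$. Extract a weak operator limit $G$ of $G_n$. Then $G_n\to G$ and $G_n^*\to G^*$ strongly, and $G$ is compact by \eqref{eq:energy}. If $f_n\rightharpoonup f$, then $G_nf_n\to Gf$ weakly, hence strongly. Therefore $\|G_n-G\|\to0$. For $\chi\in C_c^\infty(B(0,c))$, the sequence $(1+H_n)\chi$ is bounded, so $\chi$ is in the range of $G$. Thus $G$ has infinite rank.

\smallskip
\emph{Self-adjointness.} Let $0<f\in L^2\cap L^\infty$, $u_n:=G_nf$ and $v_n:=G_n^*f$. These functions and their limits $u,v\in H^1$ take values in $[0,\|f\|_{L^\infty}]$. For real $\chi\in C_c^\infty(\R^N)$, multiply the two equations by $\chi v_n$ and $\chi u_n$ and subtract. The potential cancels, and
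\[\langle(\chi D_n-D_n\chi)u_n,v_n\rangle=\int\chi f(v_n-u_n).\]
We have $|\nabla d_n|\le C\min(|\xi|,\ep_n^{-1})$ and $|\nabla^2d_n|\le C$, so that
\[|d_n(\xi+\eta)-d_n(\xi)|\le C|\eta|\sqrt{\Re d_n(\xi)}+C|\eta|^2.\]
By \eqref{eq:energy}, $(\chi D_n-D_n\chi)u_n$ is therefore bounded in $L^2$. On test functions, $D_n$ and $D_n^*$ converge to $-\nabla\cdot\mathsf S\nabla$, where $2\mathsf S$ is the covariance matrix of $J$. Passing to the limit, we get
\[\int\mathsf S\nabla\chi\cdot\big(v\nabla(u-v)-(u-v)\nabla v\big)=\int\chi f(v-u),\]
and this extends to $\chi\in H^1$. Following a uniqueness argument of \cite{BK}, we take $\chi:=\max(-1,\min(1,(u-v)/\delta))$. The left-hand side is at least $-C\int_{[0<|u-v|<\delta]}|\nabla v||\nabla(u-v)|$, which tends to $0$ with $\delta$. The right-hand side tends to $-\int f|u-v|$. Hence $u=v$, and $G=G^*$ by density.
\end{proof}

\section{Small mutations and tunnelling}\label{sec:tunnel}

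\begin{proof}[Proof of Theorem~\ref{thm:tunnel}]
The change \eqref{eq:tilt} subtracts $\theta\cdot(y-x)$ from $d(x,y)$ and does not affect $\cD$. So we take $\theta=0$ and $\sigma=1$. The function $\cH\ge1$ is strictly convex and coercive, and $F_b(v)\ge0$ is continuous in $(b,v)$. The function $d$ satisfies the triangle inequality and is locally Lipschitz. By Lemma~\ref{lem:load}, rescaled, $\Lambda\to0$ and $\kappa\to1$ as $\ell\to0$.

\smallskip
\emph{Lower bound.} We use \eqref{eq:jump} with $\Omega:=[W<\delta]$, $0<\delta<1$, and $\nu:=\|K\|_{L^\infty}\1_\Omega\,dy/w$, whose density is of order $\ell^{-N}$. For small $\ell$, (H1) holds with $\beta=\delta/4$.

Fix $\ep>0$ and $\bar x,\bar y\in\overline\Omega$. Choose a polygonal path from $\bar x$ to $\bar y$ with nonzero edges $v_1,\dots,v_k$, and numbers $b_i$ larger than the maximum of $W$ on the $i$th edge, such that $\sum F_{b_i}(v_i)\le d(\bar x,\bar y)+\ep/2$. The maximiser $p_i$ in $F_{b_i}(v_i)$ satisfies $\cH(p_i)=1+b_i$ and $v_i=s_i\nabla\log\cH(p_i)$ for some $s_i>0$. For $y$ near the $i$th edge we have $w(y)\le1+b_i$, so
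\[Q(x,dy)\ge e^{-p_i\cdot(y-x)/\ell}P_i(x,dy).\]
Here $P_i$ is the kernel of the random walk with steps $\ell Z$, where $Z$ has density $e^{p_i\cdot z}J(z)/\cH(p_i)$ and mean $v_i/s_i$. Let $\eta>0$ be small, and run this walk for $\lfloor s_i/\ell\rfloor$ steps. By Kolmogorov's inequality, with probability tending to one, its displacement stays within $\eta$ of $[0,v_i]$ and ends within $\eta$ of $v_i$. With $j:=\sum\lfloor s_i/\ell\rfloor$ we deduce that, for small $\ell$,
\[Q^j\big(x,B(\bar y,(k+1)\eta)\big)\ge\tfrac12e^{-(d(\bar x,\bar y)+\ep/2+C\eta)/\ell}\qquad\text{for }|x-\bar x|<\eta.\]
Chaining in the ball $B(\bar y,(k+1)\eta)$, as in Section~\ref{sec:unif}, takes $\lceil C\eta/\ell\rceil$ further steps and produces a density at least $e^{-C\eta/\ell}$ on it. These constants $C$ do not depend on $\eta$, which we fix so that the total loss is less than $\ep$.

By compactness of $\overline\Omega\times\overline\Omega$ and continuity of $d$, (H2) holds for small $\ell$ with $n=O(1/\ell)$ and $q(x,y):=e^{-(d(x,y)+3\ep)/\ell}$. In \eqref{eq:key} we then have $T=O(1/\ell)$ and $\nu(\Omega)=O(\ell^{-N})$, so
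\[\liminf_{\ell\to0}\ell\log g\ge-\sup_{x,y\in\Omega}\tfrac12\big(d(x,y)+d(y,x)\big)-3\ep.\]
We conclude by letting $\ep$ and $\delta$ tend to zero.

\smallskip
\emph{Upper bound in the even case.} This is an Agmon estimate, as in \cite{KLR}. Now $d$ is symmetric and $\cD=d(x_0,-x_0)>0$. The function $\Phi:=\min(d(x_0,\cdot),d(-x_0,\cdot),\cD/2)$ is Lipschitz, constant outside a compact set, and satisfies $\cH(\nabla\Phi)\le1+W$ a.e. Let $0<\ep<1$. By convexity of $\cH$, a fine enough mollification $\Phi_\ep$ of $(1-\ep)\Phi$ satisfies
\[|\Phi_\ep-(1-\ep)\Phi|\le\ep,\qquad\cH(\nabla\Phi_\ep)\le1+(1-\ep)W+\ep^2.\]
Normalise $\|\varphi\|_{L^2}=1$ and put $v:=e^{\Phi_\ep/\ell}\varphi$. Then
\[\int(W+\kappa)v^2=\iint K(x-y)\cosh\Big(\frac{\Phi_\ep(x)-\Phi_\ep(y)}\ell\Big)v(x)v(y)\le\int\big(\cH(\nabla\Phi_\ep)+O(\ell)\big)v^2.\]
For small $\ell$ this gives $\int Wv^2\le2\ep\int v^2$, so at least half of the mass of $v^2$ lies in $[W\le4\ep]$. Thus $\int v^2\le2e^{2\delta_\ep/\ell}$, where $\delta_\ep:=\max_{[W\le4\ep]}\Phi_\ep$ tends to $0$ with $\ep$.

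Let $f$ be an odd function with $|f|=1$ a.e., equal to $1$ where $d(x_0,\cdot)<\cD/2$. If $f(x)\ne f(y)$ and $K(x-y)\ne0$, then $x$ and $y$ lie in $[\Phi\ge\cD/2-C\ell]$. As $L$ is self-adjoint and $\varphi$ is even, $f\varphi$ is orthogonal to $\varphi$ and
\[g\le\langle(L+\kappa)f\varphi,f\varphi\rangle=\frac12\iint K(x-y)\varphi(x)\varphi(y)|f(x)-f(y)|^2\le2\int_{[\Phi\ge\cD/2-C\ell]}\varphi^2.\]
The last integral is at most $Ce^{(2\delta_\ep+2\ep-(1-\ep)\cD)/\ell}$, and we let $\ell\to0$, then $\ep\to0$.
\end{proof}

\appendix
\section{Proof of the estimates of Example~\ref{ex:power}}\label{app:power}

We may take $\theta=0$. By Theorem~\ref{thm:peak}, $g\asymp\Lambda\asymp\sigma^{2m/(m+2)}$ for large $\sigma$, while $\Lambda\asymp\sigma^2$ and $g\asymp\kappa$ for bounded $\sigma$. The number $\kappa$ is nondecreasing in $\sigma$ by positivity, and continuous by perturbation theory for isolated eigenvalues. This defines $\sigma_c$.

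Let $B:=B(0,r_0/2)$. If $m\ge N$, then $\int_BW^{-1}=\infty$, so \eqref{eq:link} holds on $B\setminus B(0,\ep)$ for small $\ep$, and $\sigma_c=0$. Whenever $\kappa>0$, the proof of \eqref{eq:int} and the inequality $1\le\sup Q1$ for the kernel \eqref{eq:jump} give
\[c\sigma^2\int_B\frac1w\le1\le C\sigma^2\int_B\frac1w+C\sigma^2.\]
This yields the last two columns of the table, and $\sigma_c>0$ if $m<N$. For $J=\frac14\1_{[-2,2]}$, the same bounds read $\int_{-1}^1w^{-1}\le4/\sigma^2\le\int_\R w^{-1}$. Since $\int_\R w^{-1}=2\pi\kappa^{1/m-1}/(m\sin(\pi/m))$, we get \eqref{eq:exact}.

Now let $m<N$ and $\sigma_c<\sigma_1<\sigma\le2\sigma_c$, and mark the objects related to $\sigma_1$ with the index $1$. Computing $\langle J*\varphi_1,\varphi^*\rangle$ in two ways gives
\[\Big(\frac{\sigma^2}{\sigma_1^2}-1\Big)\int w_1\varphi_1\varphi^*=(\kappa-\kappa_1)\int\varphi_1\varphi^*.\]
For $\Omega:=[W<16\sigma_c^2]$, conditions (H1) and (H2) hold for \eqref{eq:jump} with uniform constants, for both $J$ and $\check J$. By \eqref{eq:harnack}, the functions $w\varphi^*$ and $w_1\varphi_1$, normalised to have supremum one, are bounded below on $\Omega$. Moreover $\int_{\Omega^c}\varphi^*\le\int_\Omega\varphi^*\asymp\int_\Omega w^{-1}\asymp1$. Hence $\sigma-\sigma_1\asymp(\kappa-\kappa_1)\int_\Omega(ww_1)^{-1}$. Letting $\sigma_1\downarrow\sigma_c$, we obtain
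\[\sigma-\sigma_c\asymp\kappa\int_\Omega\frac{dx}{|x|^m(|x|^m+\kappa)}.\]
The right-hand side is of order $\kappa$, $\kappa|\log\kappa|$ or $\kappa^{N/m-1}$, according as $m<N/2$, $m=N/2$ or $m>N/2$. This gives the first three columns.

\section{A kernel with very heavy tails}\label{app:tail}

Let $N=\ell=1$, $W=x^2$ and $J(z)=\frac12(e+|z|)^{-1}\log^{-2}(e+|z|)$. Then $1-\hat J(\xi)\sim1/\log(1/|\xi|)$ as $\xi\to0$. Set $\Lambda:=\sigma^2-\kappa$, fix $\ep\in(0,1)$ and let $\sigma\to\infty$. Apply the min-max principle to the functions $\chi(x/\sigma^{1-\ep})$, where $\hat\chi$ ranges over a two-dimensional subspace of $C_c^\infty$. This gives
\[\Lambda+g\le\frac{(1+o(1))\sigma^2}{(1-\ep)\log\sigma}.\]
If $\|\varphi\|_{L^2}=1$, then $\int x^2\varphi^2\le\sigma^2$, so $\|\varphi\|_{L^1}^2\le C\sigma$ and $\int_{|\xi|<\sigma^{-1-\ep}}|\hat\varphi|^2\to0$. Therefore
\[\Lambda\ge\sigma^2\int(1-\hat J)|\hat\varphi|^2\ge\frac{(1-o(1))\sigma^2}{(1+\ep)\log\sigma}.\]
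Since $\ep$ is arbitrary, $g=o(\min(\kappa,\Lambda))$.

\end{document}
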